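\documentclass{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{theorem}

\def\Gt{\widetilde G}
\def\Mt{\widetilde M}
\def\gt{\widetilde g}
\def\GG{\mathcal G}
\def\HH{\mathcal H}
\def\Hbar{\overline{\mathcal H}}
\def\JJ{\mathbf J}
\def\KK{\mathbf K}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\ZZ{\mathbb Z}
\def\Ad{\mathrm{Ad}}
\def\fa{\mathfrak a}
\def\fc{\mathfrak c}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fk{\mathfrak k}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fq{\mathfrak q}
\def\fs{\mathfrak s}
\def\ft{\mathfrak t}
\def\fz{\mathfrak z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\normalfont}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}}
\newenvironment{proof}{\par\addvspace\baselineskip\noindent{\sc Proof:}\quad}{\hfill$\Box$\par\addvspace\baselineskip}
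\numberwithin{equation}{section}

\begin{document}

\centerline{\large\bf Symplectic Reduction and Universal Covers}
\medskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
For a free and proper symplectic action with closed Hamiltonian holonomy, Montaldi and Ortega showed that the reduced spaces of the universal cover are covers of the reduced spaces of the original manifold. We extend this to all proper actions of connected Lie groups, with arbitrary holonomy. The projection is then a branched cover, whose branching we determine. We show further that if the cylinder valued momentum map is proper, as it is on any compact manifold, then every reduced space of the universal cover is connected and simply connected. This determines the universal cover and the fundamental group of every reduced space of the original action, whether regular or singular.
\end{abstract}

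\section*{Introduction}

A symplectic action of a connected Lie group $G$ on a connected manifold $M$ may fail to have a momentum map, the obstruction being a subgroup $\HH$ of $\fg^*$ called the Hamiltonian holonomy. Such an action can still be reduced, either with the cylinder valued momentum map $\KK:M\to\fg^*/\Hbar$ \cite{CDM,OR06,OR06a} or with the ordinary momentum map on the universal cover $\Mt$. Montaldi and Ortega \cite{MO} compared the resulting spaces $M_{[\mu]}$ and $\Mt_\mu$. They proved that if the action is free and proper and $\HH$ is closed, then $\Mt_\mu\to M_{[\mu]}$ is a cover, whose group is an explicit subquotient $\Gamma_\mu/\Gamma'$ of $\pi_1(M)$. Our aim is to dispense with freeness and closedness, and to say which cover this is. Briefly, when $\KK$ is proper it is the universal one, up to branching caused by disconnected isotropy groups.

Section 1 treats an arbitrary proper action. We collect the lifts to $\Mt$ of the elements of $G$ into one, usually disconnected, Lie group, and observe that $M_{[\mu]}$ is an ordinary reduced space for this group. The theorem of \cite{MO} then extends by an elementary argument (Theorem \ref{thm:branched}). An example shows that branching does occur.

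Section 2 contains the topological work. When $\HH$ is not closed, the reduced spaces of a compact manifold can be non-compact and the critical values of the momentum map can be dense, so one cannot cross the critical levels one at a time. We prove instead a version for fundamental groups of the local-to-global principle of \cite{CDM,HNP}, for maps that are proper only modulo a group (Proposition \ref{prop:global}).

In Section 3 we assume that $\KK$ is proper. The main result, Theorem \ref{thm:main}, states that every $\Mt_\mu$ is connected and simply connected, and that there is an exact sequence
$$1\longrightarrow\pi_1(M_{[\mu]})\longrightarrow\pi_1(M/G)\longrightarrow\HH|_{\fg_\mu}\longrightarrow0,$$
where $\HH|_{\fg_\mu}$ is the restriction of the holonomy to the isotropy algebra of $\mu$. The group $G$ need not be compact, the action need not be free, and $\HH$ need not be closed.

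The closest earlier results on fundamental groups are two. Li \cite{Li} proved that $\pi_1(M_\mu)\simeq\pi_1(M/G)$ for Hamiltonian actions of compact connected groups with proper momentum map. This is the case where $G$ is compact and $\HH=0$, and we use it for the local model. Godinho and Sousa-Dias \cite{GSD} treated non-Hamiltonian circle actions on compact manifolds, after deforming the symplectic form to make the holonomy discrete, and obtained $\pi_1(M)\simeq\pi_1(M_{[\mu]})\rtimes\ZZ$ when there is a fixed point. For compact $G$, convexity and connectedness theorems for non-Hamiltonian actions go back to Benoist \cite{Ben}; see also \cite{Gia,BOR} and \cite[Lemma 2.19]{HK}. Weinstein \cite{Wei} proved a convexity theorem for proper Hamiltonian actions of semisimple groups. We know of no earlier determination of these fundamental groups that covers non-closed holonomy, or general non-Hamiltonian actions of groups other than the circle.

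Sections 1 and 3 each close with examples. They show in particular that properness of $\KK$ cannot be dropped from the main theorem, or replaced by compactness of $M/G$.

\section{Reduction of proper actions on covering spaces}

Throughout, $G$ is a connected Lie group acting properly and symplectically on a connected symplectic manifold $(M,\omega)$. A space is \emph{1-connected} if it is non-empty, path connected and simply connected.

\subsection{The group of lifts}

We first recall the setting of \cite{MO}. Let $q:\Mt\to M$ be the universal cover and $\Gamma\simeq\pi_1(M)$ its group of deck transformations. The universal cover $\Gt$ of $G$ acts on $\Mt$, commuting with $\Gamma$. Each $k\in\pi_1(G)\subset\Gt$ acts as a central element $a(k)$ of $\Gamma$, and we put $\Gamma'=a(\pi_1(G))$. The lifted action has a momentum map $\JJ:\Mt\to\fg^*$, which satisfies
\begin{equation}\label{eq:equiv}
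\JJ(\gt\cdot x)=\gt\cdot\JJ(x),\qquad \JJ(\gamma\cdot x)=\JJ(x)+\eta(\gamma).
\end{equation}
Here $\Gt$ acts on $\fg^*$ by an affine action whose linear part is the coadjoint action, and $\eta:\Gamma\to\fg^*$ is a homomorphism. Orbits and isotropy in $\fg^*$ always refer to the affine action.

The \emph{Hamiltonian holonomy} is $\HH=\eta(\Gamma)$. Since $\Gt$ and $\Gamma$ commute, (\ref{eq:equiv}) shows that the coadjoint action fixes $\HH$ pointwise. Hence $G$ acts on $\fg^*/\HH$ and on $\fg^*/\Hbar$, and $\JJ$ descends to the equivariant \emph{cylinder valued momentum map} $\KK:M\to\fg^*/\Hbar$. A cover $N=\Mt/\Gamma_N$ is \emph{Hamiltonian} if $\Gamma_N\subset\ker\eta$, so that $\JJ$ descends to a map $\JJ_N$ on $N$. It is \emph{normal} if $\Gamma_N\lhd\Gamma$.

Define the Lie group
$$\GG=(\Gt\times\Gamma)\big/\{(k,a(k)^{-1})\mid k\in\pi_1(G)\}.$$
It acts on $\Mt$ and affinely on $\fg^*$, and $\JJ$ is an equivariant momentum map for it. The projection $\GG\to G$ is a covering homomorphism with kernel $\Gamma$. The identity component $\GG^0$ is the image of $\Gt$, and $\GG/\GG^0=\Gamma/\Gamma'$. For $\Lambda\lhd\Gamma$ we write $\GG^\Lambda=\Lambda\GG^0$, an open normal subgroup of $\GG$.

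For $\mu\in\fg^*$ and $x\in\Mt$, put
$$\Gamma_\mu=\{\gamma\in\Gamma\mid\mu+\eta(\gamma)\in\Gt\cdot\mu\},\qquad
\Gamma(x)=\{\gamma\in\Gamma\mid\gamma\cdot x\in\Gt\cdot x\}.$$
The first is the group $\Gamma_\mu$ of \cite{MO}. The second consists of the classes of loops lying in the $G$-orbit of $q(x)$. Note that $\Gamma'\subset\Gamma(x)\subset\Gamma_{\JJ(x)}$ and $\ker\eta\subset\Gamma_\mu$.

\begin{proposition}\label{prop:lifts}
The action of $\GG$ on $\Mt$ is proper, and $\GG_x$ projects isomorphically onto $G_{q(x)}$. The images of $\GG_x$ and $\GG_\mu$ in $\Gamma/\Gamma'$ are $\Gamma(x)/\Gamma'$ and $\Gamma_\mu/\Gamma'$ respectively.
\end{proposition}

\begin{proof}
Suppose $x_n$ and $g_n\cdot x_n$ converge, with $g_n\in\GG$. After passing to a subsequence the images of the $g_n$ in $G$ converge, so $g_n=\gamma_ng_n'$ with $\gamma_n\in\Gamma$ and $g_n'$ convergent. Then $g_n'\cdot x_n$ and $\gamma_n\cdot(g_n'\cdot x_n)$ both converge. As $\Gamma$ acts properly, $\gamma_n$ has a constant subsequence, which proves properness. The second assertion holds because $\Gamma$ acts simply transitively on the fibres of $q$. Finally, $\gamma\gt$ fixes $x$ if and only if $\gamma\cdot x=\gt^{-1}\cdot x$, and the same applies to $\mu$.
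\end{proof}

\subsection{The reduced spaces}

Let $\mu\in\JJ(\Mt)$. The reduced space of a normal Hamiltonian cover $N$ is
\begin{equation}\label{eq:Nmu}
N_\mu=\JJ_N^{-1}(\mu)/\Gt_\mu=\JJ^{-1}(\mu)/\GG^{\Gamma_N}_\mu.
\end{equation}
Let $[\mu]=\mu+\HH\in\fg^*/\HH$, and give $q(\JJ^{-1}(\mu))\subset M$ the quotient topology from $\JJ^{-1}(\mu)$. The isotropy group $G_{[\mu]}$ is the image of $\GG_\mu$, and we define
\begin{equation}\label{eq:Mmu}
M_{[\mu]}=q(\JJ^{-1}(\mu))/G_{[\mu]}=\JJ^{-1}(\mu)/\GG_\mu.
\end{equation}
This space maps continuously and injectively to $\Mt/\GG=M/G$.

If $\HH$ is closed then, being countable, it is discrete. So $\JJ^{-1}(\mu)$ is open in $q^{-1}(\KK^{-1}([\mu]))$, and $M_{[\mu]}$ is the space $\KK^{-1}([\mu])/G_{[\mu]}$ of \cite{MO} with its usual topology. If $\HH$ is not closed, the quotients of the level sets of $\KK$ are in general only Poisson \cite{OR06}, and can be too large to be covered by $\Mt_\mu$ (Example \ref{eg:dense}). For a free action, the components of the spaces (\ref{eq:Mmu}) are the symplectic leaves of $M/G$, whatever the holonomy.

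The singular reduction theorem \cite{SL,BL}, in the form given in \cite[Chapter 8]{OR}, applies to any proper action with a momentum map. For $\GG$ it says the following. The points of $\JJ^{-1}(\mu)$ of a given $\GG_\mu$-orbit type form a submanifold, whose components may have different dimensions. Its quotient by $\GG_\mu$ is a manifold, on which $q^*\omega$ induces a symplectic form. The components of these quotients are the \emph{strata} of $M_{[\mu]}$.

\begin{theorem}\label{thm:branched}
Let $N$ be a normal Hamiltonian cover of $M$, let $\mu\in\JJ(\Mt)$, and put $D=\Gamma_\mu/\Gamma_N\Gamma'$.
\begin{description}
\item[(i)] The discrete group $D$ acts properly on $N_\mu$, and the projection $p:N_\mu\to M_{[\mu]}$ induces a homeomorphism $N_\mu/D\simeq M_{[\mu]}$.
\item[(ii)] If $y\in N_\mu$ is the class of $x\in\JJ^{-1}(\mu)$, its isotropy group is $D_y=\Gamma_N\Gamma(x)/\Gamma_N\Gamma'$. This is a quotient of the finite group $\pi_0(G_{q(x)})$.
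\item[(iii)] Over each stratum of $M_{[\mu]}$, the map $p$ is a symplectic cover.
\item[(iv)] The map $p$ is itself a cover if and only if the order of $D_y$ is locally constant on $N_\mu$. If the isotropy groups of $G$ on $q(\JJ^{-1}(\mu))$ are connected, or if $D$ is torsion free, then $p$ is a cover and $D$ acts simply transitively on its fibres.
\end{description}
\end{theorem}

\begin{proof}
Write $\mathcal N=\GG_\mu^{\Gamma_N}$. It is the kernel of $\GG_\mu\to\Gamma/\Gamma_N\Gamma'$, so $\GG_\mu/\mathcal N=D$ by Proposition \ref{prop:lifts}. The closed subgroup $\GG_\mu$ acts properly on $\JJ^{-1}(\mu)$, so $D$ acts properly on $\JJ^{-1}(\mu)/\mathcal N$. Now (i) follows from (\ref{eq:Nmu}) and (\ref{eq:Mmu}). The group $D_y$ is the image of $\GG_x\simeq G_{q(x)}$ in the discrete group $D$, which gives (ii).

Let $\Sigma$ be a stratum and $\widetilde\Sigma$ its preimage in $\JJ^{-1}(\mu)$. By the slice theorem, $\widetilde\Sigma\to\Sigma$ is equivariantly locally trivial with fibre $\GG_\mu/\GG_x$. Hence $p^{-1}(\Sigma)=\widetilde\Sigma/\mathcal N\to\Sigma$ is locally trivial with discrete fibre $D/D_y$. The reduced forms on both spaces are induced by the restriction of $q^*\omega$ to $\widetilde\Sigma$, and (iii) follows.

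By (i), each $y$ has arbitrarily small $D_y$-invariant open neighbourhoods $U$ that are disjoint from their translates by $D\setminus D_y$. If the order of the isotropy group is constant on $U$, then $D_y$ acts trivially on $U$, and $p(U)$ is evenly covered. If it is constant on no such $U$, then $D_y$ acts non-trivially on each of them, and $p$ is not injective near $y$. The last assertion of (iv) follows from (ii).
\end{proof}

For a free action with closed holonomy this is the main theorem of \cite{MO}.

\subsection{Examples}

\begin{example}\label{eg:branch}
Let $M=(\TT^2\times S^2)/\ZZ_n$ with the product of the area forms, where $n\geq2$ and the generator acts by translation through $(1/n,0)$ and rotation through $2\pi/n$. Let $G=\TT^2=\RR^2/\ZZ^2$ act on the first factor. Then $\Mt=\RR^2\times S^2$, and $\JJ$ is the projection to $\RR^2$ followed by a linear isomorphism. So $\Mt$ is the only Hamiltonian cover, $\Gamma_\mu=\Gamma=\frac1n\ZZ\times\ZZ$, and $\Gamma'=\ZZ^2$. The projection $p$ is $S^2\to S^2/\ZZ_n$, which is branched at the poles.
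\end{example}

\begin{example}\label{eg:dense}
On $\TT^4$ take $\omega=d\theta\wedge(dx+\alpha\,dy+\beta\,dz)+dy\wedge dz$, with $1,\alpha,\beta$ rationally independent, and let $S^1$ translate $\theta$. Then $\HH=\ZZ+\alpha\ZZ+\beta\ZZ$ is dense, $\KK$ is constant, and the quotient of its level set is $\TT^3$. On the other hand $\Mt_\mu=M_{[\mu]}$ is a plane, densely immersed in $\TT^3$. In particular, the map from $\Mt_\mu$ to the Poisson reduced space need not be a surjective submersion, contrary to a remark in \cite{MO}.
\end{example}

\section{Fundamental groups of fibres}

\subsection{From local to global}

Let $X$ be a metric space and $f:X\to\RR^n$ a continuous map. We write $F_b=f^{-1}(b)$, and $B(\cdot,\delta)$ for open balls in either space.

\begin{definition}
An open set $U\subset X$ is \emph{simple} if
\begin{description}
\item[(S1)] $f$ maps $U$ into a closed convex set $\Delta_U$, and $f:U\to\Delta_U$ is open;
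\item[(S2)] $U\cap f^{-1}(O)$ is empty or 1-connected whenever $O\subset\RR^n$ is a point or an open convex set.
\end{description}
\end{definition}

\begin{proposition}\label{prop:global}
Let $X$ be connected, and let a group $\Gamma$ act on $X$ by isometries, with $f(\gamma\cdot x)=f(x)+h(\gamma)$ for a homomorphism $h:\Gamma\to\RR^n$. Suppose that
\begin{description}
\item[(a)] the simple sets form a basis for the topology of $X$;
\item[(b)] the preimage of each bounded set is covered by the $\Gamma$-translates of a compact set.
\end{description}
Then $\Delta=f(X)$ is closed and convex, and $f:X\to\Delta$ is open. For each $b\in\Delta$ the fibre $F_b$ is path connected, and $\pi_1(F_b)\to\pi_1(X)$ is an isomorphism.
\end{proposition}

The group $h(\Gamma)$ need not be discrete. Step 1 below follows the method of \cite{CDM,HNP} (compare \cite{Ben}), and Step 2 is modelled on the arguments of Michael \cite{Mic} and Smale \cite{Sma}.

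\begin{proof}
Fix a bounded open set $\mathcal B\subset\RR^n$. For every $\epsilon>0$ there is $\delta\in(0,\epsilon)$ such that each $x\in f^{-1}(\mathcal B)$ has a simple neighbourhood $U$ with
\begin{equation}\label{eq:uniform}
B(x,\delta)\subset U\subset B(x,\epsilon),\qquad f(U)\supset\Delta_U\cap B(f(x),\delta).
\end{equation}
Indeed, given any point of $X$, a simple neighbourhood of diameter less than $\epsilon$ satisfies (\ref{eq:uniform}), with a single $\delta$, for all $x$ near that point. So one $\delta$ serves for a compact set, and then for all its $\Gamma$-translates.

Put $\delta_0=1$. For $i=1,2,3$ in turn, apply (\ref{eq:uniform}) with $\epsilon=\delta_{i-1}/3$, and call the results $\delta_i$ and $U_i(x)$. If $A$ is a convex set containing $f(U_i(x))$ as a relatively open subset, then
\begin{equation}\label{eq:same}
A\cap B(f(x),\delta_i)=f(U_i(x))\cap B(f(x),\delta_i),
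\end{equation}
because the right side is non-empty, open and, by (\ref{eq:uniform}), closed in the connected left side.

\smallskip\noindent\emph{Step 1: convexity and connectedness.}
Call a path component of a fibre a \emph{leaf}. Let $R$ be the space of leaves with the quotient topology, and $\bar f:R\to\RR^n$ the induced map. For $x\in f^{-1}(\mathcal B)$ the set $I_x=f(U_2(x))\cap B(f(x),\delta_2)$ is convex, and closed in that ball. Using (S2), define $s_x:I_x\to R$ by letting $s_x(b)$ be the leaf containing $U_2(x)\cap F_b$.

If $y\in U_2(x)\cap f^{-1}(\mathcal B)$, then $U_2(x)$ and $U_2(y)$ both lie in $U_1(x)$. By (\ref{eq:same}), $I_x$ and $I_y$ are the intersections of the same set $\Delta_{U_1(x)}$ with the $\delta_2$-balls about $f(x)$ and $f(y)$. By (S2) for $U_1(x)$, we have $s_x=s_y$ on $I_x\cap I_y$. It follows that $(I_x,s_x)$ is locally constant along the fibres, so depends only on the leaf $\ell$ of $x$. We denote it by $(I_\ell,s_\ell)$. It also follows that
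\begin{equation}\label{eq:sym}
\ell'=s_\ell(b')\ \text{ with } b'\in I_\ell\cap\mathcal B\quad\Longrightarrow\quad\ell=s_{\ell'}(\bar f(\ell)).
\end{equation}
Since $\mathcal B$ is arbitrary, these constructions are available near every leaf.

The projection $X\to R$ is open. To see this, let $x,y$ lie on a leaf $\ell$ and let $U$ be an open neighbourhood of $x$. By (S1), $f(U\cap U_2(x))$ contains a neighbourhood of $f(x)$ in $I_\ell$. So for $y'$ near $y$ the leaf of $y'$, which is $s_\ell(f(y'))$, meets $U$. Thus the saturation of an open set is open.

The set $U_2(x)\cap f^{-1}(B(f(x),\delta_2))$ now maps openly onto both $I_\ell$ and $s_\ell(I_\ell)$, with the same fibres. Hence $s_\ell$ is a homeomorphism onto an open subset of $R$. By (\ref{eq:sym}), distinct leaves over the same point have disjoint neighbourhoods $s_\ell(I_\ell\cap\mathcal B)$, so $R$ is Hausdorff.

Define the length of a path in $R$ to be that of its image under $\bar f$, and the distance between two points to be the infimum of the lengths of paths joining them. It is finite, as $R$ is connected and the $I_\ell$ are convex. A path from $\ell$ of length $\delta'<\delta_2$ stays in $s_\ell(I_\ell)$, because that set is open and its part over the closed $\delta'$-ball about $\bar f(\ell)$ is compact, hence closed. So $s_\ell$ is an isometry of $I_\ell$ onto the ball of radius $\delta_2$ about $\ell$, and $R$ is a locally compact length space. It is complete, since a Cauchy sequence lies over some bounded set $\mathcal B$, and so eventually in a compact ball.

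By the Hopf--Rinow theorem \cite[I.3.7]{BH}, any two points of $R$ are joined by a shortest path. Its image under the local isometry $\bar f$ is locally a straight line traversed at unit speed, and so is a segment of the same length. Therefore $\bar f$ is an isometry of $R$ onto a closed convex set $\Delta$. In particular the fibres of $f$ are path connected, and $f:X\to\Delta$ is open.

\smallskip\noindent\emph{Step 2: small convex sets.}
Call an open convex set $O\subset\RR^n$ \emph{good} if, for every $b\in O\cap\Delta$, the space $f^{-1}(O)$ is path connected and $\pi_1(F_b)\to\pi_1(f^{-1}(O))$ is an isomorphism. We show that $O$ is good if it lies in $\mathcal B$ and has diameter less than $\delta_3$.

Let $b\in O\cap\Delta$. By (\ref{eq:same}) with $A=\Delta$, for each $x\in f^{-1}(O)$ we can choose $x'\in F_b\cap U_3(x)$, so that $d(x,x')<\delta_2/3$. By (S2) we can also choose a path $c_x$ from $x$ to $x'$ in $U_2(x)\cap f^{-1}(O)$. If $x\in F_b$ we take $x'=x$ and $c_x$ constant. This shows already that $f^{-1}(O)$ is path connected.

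Let $u$ map an interval or a disc into $f^{-1}(O)$, taking the boundary into $F_b$. Triangulate the domain so that the image of each simplex has diameter less than $\delta_2/3$. We define a map $u'$ from the 1-skeleton to $F_b$. On the boundary put $u'=u$, and at each vertex put $u'(v)=u(v)'$. For any remaining edge $[v,w]$, the points $u'(v)$ and $u'(w)$ lie in $U_2(u(v))\cap F_b$, and we join them by a path in that set.

If $v$ is a vertex of a simplex, then the images under $u$ and $u'$ of its edges, and the paths $c_{u(w)}$ at its vertices, all lie within $(\delta_1+\delta_2)/3$ of $u(v)$, and so in $U_1(u(v))$. In the case of a disc, $u'$ therefore extends over each triangle, since $U_1(u(v))\cap F_b$ is 1-connected. This proves injectivity on $\pi_1$. In the case of an interval, the quadrilateral formed over an edge $[v,w]$ by $u$, $u'$, $c_{u(v)}$ and $c_{u(w)}$ contracts in $U_1(u(v))\cap f^{-1}(O)$. So $u$ is homotopic to $u'$ relative to its end points, which proves surjectivity.

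\smallskip\noindent\emph{Step 3: gluing.}
Suppose $O=O_1\cup O_2$ is convex and $O_1$, $O_2$ and $O_1\cap O_2$ are good. We claim that $O$ is good. This is clear if one of the $O_i$ misses $\Delta$. Otherwise $O_1\cap O_2$ meets $\Delta$, because $O\cap\Delta$ is connected. Comparing with a fibre over this intersection, we see that both inclusions $f^{-1}(O_1\cap O_2)\subset f^{-1}(O_i)$ induce isomorphisms on $\pi_1$. By van Kampen's theorem so do the inclusions $f^{-1}(O_i)\subset f^{-1}(O)$, and the claim follows.

An open rectangular box is the union of two overlapping boxes in which a chosen side is shortened by a factor $2/3$. By Step 2 and induction, every box in $\mathcal B$ is good. As $\mathcal B$ was arbitrary, every bounded box is good. Each loop or homotopy in $X$ lies over such a box, so $\pi_1(F_b)\to\pi_1(X)$ is an isomorphism.
\end{proof}

\subsection{The local model}

We need two known results. Let $E$ be a connected Hamiltonian manifold for a compact connected group $L$, with a proper coadjoint-equivariant momentum map. Let $\psi$ be the induced map from $E/L$ to a closed Weyl chamber, so that the fibres of $\psi$ are the reduced spaces.
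\begin{description}
\item[(C)] The image of $\psi$ is closed, convex and locally polyhedral, $\psi$ is open onto its image, and its fibres are connected \cite{HNP,Sja,Knop}.
\item[(L)] Every non-empty fibre of $\psi$ has fundamental group isomorphic to $\pi_1(E/L)$ \cite[Theorem 1.5]{Li}.
\end{description}

Now let $H$ be a closed, possibly disconnected, subgroup of a compact connected group $L$. Write $\fl=\fh\oplus\fm$, orthogonally for an invariant inner product, and correspondingly $\fl^*=\fh^*\oplus\fm^*$. For $\nu\in\fl^*$ let $\nu_+$ be the point of its coadjoint orbit in a fixed closed Weyl chamber. Let $V$ be a unitary representation of $H$, with quadratic momentum map $\JJ_V:V\to\fh^*$. Define
\begin{equation}\label{eq:model}
Y=(\fm^*\times V)/H,\qquad\phi[\rho,v]=(\rho+\JJ_V(v))_+,\qquad\tau[\rho,v]=\tfrac12|v|^2.
\end{equation}

\begin{proposition}\label{prop:local}
The sets $\{|\phi|<\epsilon,\ \tau<\epsilon\}$, for $\epsilon>0$, form a basis of neighbourhoods of $[0,0]$ in $Y$, and they are simple for $\phi$.
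\end{proposition}

\begin{proof}
The first statement follows from $|\phi|^2=|\rho|^2+|\JJ_V(v)|^2$, which also shows that $(\phi,\tau)$ is proper. The map $\phi$ alone need not be proper, so we add a circle, as in symplectic cutting \cite{LMTW}. Let $E=L\times_H(\fm^*\times V)$ be the reduction of $T^*L\times V$ by $H$ at zero. It is a connected Hamiltonian $(L\times S^1)$-manifold, where $S^1$ acts on $V$ by scalars, with Hamiltonian $\tau$. We have $E/L=Y$, and the map $\psi$ for $L\times S^1$ is $(\phi,\tau)$, defined on $Y/S^1$. So (C) and (L) apply.

The scaling $(\rho,v)\mapsto(t\rho,\sqrt t\,v)$ contracts $Y/S^1$ to a point and multiplies $\psi$ by $t$. Hence the fibres of $\psi$ are connected and simply connected, and its image $\Theta$ is a polyhedral cone. A linear map on a polyhedral cone has closed image and is open onto that image. Therefore $\phi(Y)$ is closed and convex and $\phi:Y\to\phi(Y)$ is open, which gives (S1).

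For (S2) it suffices to show that $A=\{\phi\in O,\ \tau<\epsilon\}$, if non-empty, is 1-connected whenever $O$ is a point or an open convex set. Invariant polynomials realize $Y$, $Y/S^1$ and the fibres of $\phi$ and $\psi$ as semialgebraic sets, so these spaces and $A$ are locally contractible. Consider
\begin{equation}\label{eq:tower}
A\longrightarrow A/S^1\stackrel{\psi}{\longrightarrow}\Theta\cap(O\times(-\infty,\epsilon)).
\end{equation}
Both maps are proper surjections with connected fibres, and the last space is convex. Thus $A$ is connected.

We claim that the inclusion of each $S^1$-orbit in $A$ is null-homotopic. Let $y\in A$ have finite isotropy group $\ZZ_k$, $k\geq1$. Let $\Xi$ be the component containing $y$ of the set of $\ZZ_k$-fixed points in $A\cap\phi^{-1}(\phi(y))$. It is semialgebraic, so path connected. By properness $\tau$ attains its minimum on $\Xi$, at a point $y_0$ say. Choose $p\in E$ over $y_0$, and let $w$ be the value at $p$ of the Hamiltonian vector field of $\tau$.

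If $u$ is an $(L\times\ZZ_k)$-invariant smooth function on $E$, its Hamiltonian flow commutes with $L\times\ZZ_k$ and preserves the $L$-momentum map. So for small times the trajectory of $p$ projects into $\Xi$. By minimality $\{\tau,u\}(p)=0$, that is, $du(w)=0$. The vector $w$ is fixed by the isotropy group of $p$ in $L\times\ZZ_k$. If its component normal to the orbit were non-zero, the inner product with that component would be an invariant function on a slice, and would give an invariant $u$ with $du(w)\neq0$. Hence $w$ is tangent to $L\cdot p$, and $y_0$ is fixed by $S^1$. Now take a path $y_s$ in $\Xi$ from $y_0$ to $y$. The loops $t\mapsto e^{it}\cdot y_s$, $0\leq t\leq2\pi/k$, give a homotopy in $A$ from a constant loop to the orbit of $y$ traversed once. This proves the claim.

Finally, let $\pi$ be either map in (\ref{eq:tower}). A principal bundle with discrete group that is trivial on each fibre of $\pi$ is a pullback under $\pi$. Indeed, a section over a compact fibre extends to a neighbourhood, which contains the preimage of an open neighbourhood of the image point because $\pi$ is closed. The transition functions between such sections are constant on the connected fibres, and so descend. By the claim, the universal cover of $A$ is therefore pulled back from $A/S^1$. Since the fibres of $\psi$ are 1-connected, it is pulled back from a convex set. So it is trivial, and $A$ is 1-connected.
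\end{proof}

\section{Symplectic reduction and universal covers}

Until \S\ref{sec:examples} we assume that \emph{the cylinder valued momentum map $\KK$ is proper}. To apply Proposition \ref{prop:global} we need a substitute for the Weyl chamber, since $G$ is an arbitrary connected Lie group and its action on $\fg^*$ is only affine.

\subsection{The orbits of the affine action}

By the Cartan--Iwasawa--Malcev theorem \cite[Chapter XV]{Hoc}, $G$ has a compact connected subgroup $K$ that contains a conjugate of every compact subgroup, and $G/K$ is $K$-equivariantly diffeomorphic to a linear representation of $K$. Write $\fk=\fk_1\oplus\fz$, with $\fk_1=[\fk,\fk]$ and $\fz$ the centre. Let $\ft_1$ be maximal abelian in $\fk_1$, with Weyl group $W$ and a fixed set of positive roots. The connected subgroup $K_1$ of $\Gt$ with Lie algebra $\fk_1$ is compact by Weyl's theorem, so it fixes a point of $\fg^*$. Adding a constant to $\JJ$, which only relabels the reduced spaces, we assume that $K_1$ acts by the coadjoint action.

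Let $P$ be the preimage in $\fg^*$ of the closed set $\KK(M)$. Then $P=\JJ(\Mt)+\Hbar$ is the closure of $\JJ(\Mt)$, so it is closed, connected and invariant. For $\mu\in P$ let $Q_\mu\subset G$ be the isotropy group of $\mu+\Hbar$. It preserves a non-empty compact fibre of $\KK$, so it is \emph{compact}. It contains the image of $\GG_\mu$. In particular $\fg_\mu$ is a compact Lie algebra, and its maximal abelian subalgebras are conjugate under the identity component of $\Gt_\mu$.

For $\mu\in\fg^*$ and $\xi,\zeta\in\fg$, put $\Omega_\mu(\xi,\zeta)=\langle\xi\cdot\mu,\zeta\rangle$. Then
\begin{equation}\label{eq:Omega}
\Omega_{\JJ(x)}(\xi,\zeta)=\omega_{q(x)}(\zeta_M,\xi_M),\qquad
\Omega_{\mu+\nu}(\xi,\zeta)=\Omega_\mu(\xi,\zeta)-\langle\nu,[\xi,\zeta]\rangle.
\end{equation}
So every $\Omega_\mu$ is skew-symmetric, with kernel $\fg_\mu$, and $\fg\cdot\mu$ is the annihilator $\fg_\mu^\circ$.

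\begin{proposition}\label{prop:chamber}
There are a subalgebra $\fs=\ft_1\oplus\fa$, with $\fa\subset\fz$, and a map $\chi$ from $P$ to the closed positive chamber $\fs_+^*$ of $W$ in $\fs^*$, with the following properties.
\begin{description}
\item[(i)] For each $\mu\in P$, some conjugate of $\fs$ is maximal abelian in $\fg_\mu$.
\item[(ii)] The non-empty fibres of $\chi$ are the $\Gt$-orbits in $P$.
\item[(iii)] There is an affine map $\sigma:\fs^*\to\fg^*$ with $\sigma(\chi(\mu))\in\Gt\cdot\mu$ for all $\mu\in P$.
\item[(iv)] $\chi(\mu+\nu)=\chi(\mu)+\nu|_\fs$ for all $\mu\in P$ and $\nu\in\HH$.
\end{description}
\end{proposition}

\begin{proof}
Let $\mu\in P$, and let $\fq$ be the orthogonal complement of $\fg_\mu$ for a $Q_\mu$-invariant inner product. Since $\fg^*=\fg\cdot\mu\oplus\fq^\circ$, each point near $\mu$ is in the orbit of some $\mu+\nu$ with $\nu\in\fq^\circ\simeq\fg_\mu^*$ small. By (\ref{eq:Omega}), $\fg_\mu$ and $\fq$ are orthogonal for $\Omega_{\mu+\nu}$, and for small $\nu$ this form is non-degenerate on $\fq$. So $\fg_{\mu+\nu}$ is the coadjoint isotropy algebra of $\nu$ in $\fg_\mu$, and it contains a maximal abelian subalgebra of $\fg_\mu$. The conjugacy class of these subalgebras is thus locally constant on $P$, and hence constant. Such a subalgebra generates a subgroup of $G$ whose closure is a torus, so the class has a representative $\fs\subset\ft_1\oplus\fz$. This gives (i).

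Let $\fc$ be the centralizer of $\fs$ in $\fg$, so that $\fg=\fc\oplus[\fs,\fg]$, and let $C\subset\Gt$ be the corresponding connected subgroup. Define
$$\mathcal A=\{\mu\in\fg^*\mid\fs\subset\fg_\mu\},\qquad r:\mathcal A\to\fs^*,\quad r(\mu)=\mu|_\fs.$$
Then $\mathcal A$ is a $C$-invariant affine subspace parallel to $[\fs,\fg]^\circ\simeq\fc^*$, and it meets every orbit in $P$. The affine map $r$ is onto, with fibres of dimension $\dim\fc-\dim\fs$. It is $C$-invariant, because $\Omega_\mu(\fc,\fs)=0$ for $\mu\in\mathcal A$.

If $\mu\in\mathcal A\cap P$ then $\fs$ is maximal abelian in $\fg_\mu$, by its dimension. So $\fc\cap\fg_\mu=\fs$, and $C\cdot\mu$ is open in its fibre of $r$. As $P$ is closed and the fibre is connected,
\begin{equation}\label{eq:fibre}
C\cdot\mu=r^{-1}(r(\mu))\qquad\text{for all }\mu\in\mathcal A\cap P.
\end{equation}
The compact torus $\exp\ft_1\subset K_1\cap C$ has a fixed point $\mu'$ in this affine space, so $\ft_1\subset\fc\cap\fg_{\mu'}=\fs$. Hence $\fs=\ft_1\oplus\fa$, with $\fa=\fs\cap\fz$. The normalizer of $\ft_1$ in $K_1$ therefore preserves $\mathcal A$, and $r$ intertwines its action with that of $W$.

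Let $S\subset K$ be the closure of $\exp\fs$ in $G$. Its fixed set in $G/K$ is diffeomorphic to a vector space, so is connected. At each fixed point $p$, the $S$-equivariant surjection $\fg\to T_p(G/K)$ maps $\fc$ onto the tangent space of the fixed set. Consequently,
\begin{equation}\label{eq:transitive}
C\text{ acts transitively on }(G/K)^S.
\end{equation}

We now show that $\mu,\mu'\in\mathcal A\cap P$ are in the same $\Gt$-orbit if and only if $r(\mu')\in W\cdot r(\mu)$. The condition is sufficient by (\ref{eq:fibre}). Conversely, let $\mu'=\gt\cdot\mu$. Both $\fs$ and $\Ad_{\gt}\fs$ are maximal abelian in $\fg_{\mu'}$, so after multiplying by an element of $\Gt_{\mu'}$ we may suppose that $\gt$ normalizes $\fs$. Its image in $G/K$ is then fixed by $S$. By (\ref{eq:transitive}), $\gt\in C\widetilde K$, where $\widetilde K$ is the preimage of $K$ in $\Gt$. Since $\Gt/\widetilde K=G/K$ is simply connected, $\widetilde K$ is connected, and so equals $\exp(\fz)K_1$. As $\fz\subset\fc$, we obtain $\gt=ck$ with $c\in C$ and $k\in K_1$. The element $k$ normalizes $\fs\cap\fk_1=\ft_1$, and therefore $r(\mu')=r(k\cdot\mu)\in W\cdot r(\mu)$.

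For $\mu\in\mathcal A\cap P$, define $\chi$ on $\Gt\cdot\mu$ to be the point of $W\cdot r(\mu)$ in $\fs^*_+$. Then (ii) holds. By (\ref{eq:fibre}), any affine section $\sigma$ of $r$ satisfies (iii). An element $\nu\in\HH$ is coadjoint invariant, so it vanishes on $[\fg,\fg]$. Translation by $\nu$ thus commutes with $\Gt$ and preserves $\mathcal A\cap P$, and $\nu|_\fs$ is fixed by $W$. This gives (iv).
\end{proof}

We next describe $\chi$ near a well chosen point of each orbit. Fix a $K$-invariant inner product on $\fg$, and use it to regard the dual of any subspace of $\fg$ as a subspace of $\fg^*$. Let $\fz'$ be the orthogonal complement of $\fa$ in $\fz$.

\begin{proposition}\label{prop:position}
Each $\Gt$-orbit in $\Mt$ contains a point $x$ for which, with $\mu=\JJ(x)$ and $\lambda=\chi(\mu)$, the following hold.
\begin{description}
\item[(i)] $\fg_\mu$ is the sum of $\fs$ and the real root spaces of $\fk_1$ for the roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle=0$.
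\item[(ii)] $G_{q(x)}$ lies in a compact connected subgroup $L\subset K$ with Lie algebra $\fg_\mu\oplus\fz'$.
\item[(iii)] If $\nu\in\fg_\mu^*$ is small and $\mu+\nu\in P$, then $\chi(\mu+\nu)=\lambda+\nu_+$, where $\nu_+$ is taken in the positive chamber of $\fg_\mu$ in $\fs^*$.
\end{description}
\end{proposition}

\begin{proof}
Choose $x$ with $\mu\in\mathcal A$ and $r(\mu)=\lambda$. The compact group $Q_\mu$ contains $S$ and fixes a point of $G/K$. By (\ref{eq:transitive}) we can move $x$ by an element of $C$ so that $Q_\mu\subset K$. Then $\fg_\mu\subset\fk$.

Let $\bar\mu=\mu|_{\fk_1}$. It is fixed by $\ft_1$, so its coadjoint isotropy algebra $(\fk_1)_{\bar\mu}$ is the sum of $\ft_1$ and the root spaces listed in (i). Since $\fg_\mu=\fs\oplus[\fs,\fg_\mu]\subset\fa\oplus\fk_1$, we have $\fg_\mu\subset\fa\oplus(\fk_1)_{\bar\mu}$. For the reverse inclusion, let $\mu'$ be the average of $\mu$ over the compact group $(K_1)_{\bar\mu}$. It is fixed by that group, and also by $\exp\fa$, which commutes with $K_1$. It agrees with $\mu$ on $\fa\oplus\fk_1$. So $\mu'\in\mathcal A$ and $r(\mu')=\lambda$, and by (\ref{eq:fibre}) it is in the orbit of $\mu$. Thus $\dim\fg_\mu=\dim\fg_{\mu'}\geq\dim(\fa\oplus(\fk_1)_{\bar\mu})$, which proves (i).

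Let $L$ be the isotropy group of $\bar\mu$ for the coadjoint action of $K$ on $\fk_1^*$. It is the centralizer in $K$ of an element of $\fk$, so it is connected, and its Lie algebra is $\fg_\mu\oplus\fz'$. The group $G_{q(x)}\subset Q_\mu\subset K$ preserves $\Omega_\mu$, by (\ref{eq:Omega}). On $\fk_1$ this form is $-\langle\bar\mu,[\cdot,\cdot]\rangle$. As $[\fk_1,\fk_1]=\fk_1$, it follows that $G_{q(x)}$ fixes $\bar\mu$, which is (ii).

For (iii), the identity component of $\Gt_\mu$ acts on $\mu+\fg_\mu^*$ through its coadjoint action on $\fg_\mu^*$. So we may assume $\nu=\nu_+$. Then $\mu+\nu\in\mathcal A$ and $r(\mu+\nu)=\lambda+\nu_+$. This is non-negative on each positive coroot $\alpha^\vee$: by (i) if $\langle\lambda,\alpha^\vee\rangle=0$, and because $\nu$ is small otherwise. So it lies in $\fs^*_+$.
\end{proof}

\subsection{The fundamental groups of the reduced spaces}

Define $h:\Gamma\to\fs^*$ by $h(\gamma)=\eta(\gamma)|_\fs$. Parts (ii) and (iv) of Proposition \ref{prop:chamber} show that $\Gamma_\mu=\ker h$ for every $\mu\in P$. Since $\eta(\gamma)$ is coadjoint invariant, part (i) shows that it vanishes on $\fs$ if and only if it vanishes on $\fg_\mu$. Hence
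\begin{equation}\label{eq:Gammamu}
\Gamma_\mu=\ker h,\qquad\Gamma/\Gamma_\mu\simeq\HH|_{\fg_\mu}:=\{\nu|_{\fg_\mu}\mid\nu\in\HH\}.
\end{equation}

\begin{proposition}\label{prop:key}
Let $\Lambda\lhd\Gamma$ be contained in $\ker h$, and put $X_\Lambda=\Mt/\GG^\Lambda$. For each $\mu\in\JJ(\Mt)$ the space $\JJ^{-1}(\mu)/\GG_\mu^\Lambda$ is path connected, and its natural map to $X_\Lambda$ induces an isomorphism of fundamental groups.
\end{proposition}

\begin{proof}
Lift a $G$-invariant Riemannian metric on $M$ to $\Mt$. As $\GG^\Lambda$ acts properly, the distance between orbits is a metric on the connected space $X_\Lambda$ inducing its topology, and $\Gamma$ acts by isometries. The map $\chi\circ\JJ$ descends to $f:X_\Lambda\to\fs^*$, and $f\circ\gamma=f+h(\gamma)$. We check the hypotheses of Proposition \ref{prop:global}.

Represent a point of $X_\Lambda$ by $x$ as in Proposition \ref{prop:position}, and for the moment let $\mu=\JJ(x)$. Identify $H=\GG^\Lambda_x$ with an open subgroup of $G_{q(x)}\subset L$, and write $\fg_\mu=\fh\oplus\fm$ orthogonally. We use the Marle--Guillemin--Sternberg normal form, for a proper action with a not necessarily coadjoint-equivariant momentum map \cite[Chapter 7]{OR}. It gives a unitary representation $V$ of $H$ and an equivariant identification of a neighbourhood of the orbit of $x$ with a neighbourhood of the zero section in $\GG^\Lambda\times_H(\fm^*\times V)$, under which $x=[e,0,0]$ and
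\begin{equation}\label{eq:MGS}
\JJ[g,\rho,v]=g\cdot(\mu+\rho+\JJ_V(v)).
\end{equation}
So $X_\Lambda$ is locally $Y=(\fm^*\times V)/H$. By Proposition \ref{prop:position}(iii), near $[0,0]$ we have
\begin{equation}\label{eq:flocal}
f=\lambda+\phi,\qquad\phi[\rho,v]=(\rho+\JJ_V(v))_+.
\end{equation}
In particular $f$ is continuous. Since $\fz'$ is central in $\fl=\fg_\mu\oplus\fz'$ and $L$ is connected, the model (\ref{eq:model}) for $(L,H,V)$ is $Y\times(\fz')^*$ with the map $\phi\times\mathrm{id}$. The proof of Proposition \ref{prop:local} shows that this map is open onto a closed convex set, and that the part of $\{\tau<\epsilon\}$ over a point or an open convex set is empty or 1-connected. Both properties pass to the factor $(Y,\phi)$. Hence the sets $\{|\phi|<\epsilon,\ \tau<\epsilon\}\subset Y$ are simple, and (a) holds.

Let $\mathcal B\subset\fs^*$ be bounded. By Proposition \ref{prop:chamber}(iii), each point of $f^{-1}(\mathcal B)$ has a representative $x$ with $\JJ(x)$ in the compact set $\sigma(\overline{\mathcal B})$. As $\KK$ is proper, these representatives project into a compact subset of $M$. That subset lies in the image of a compact subset of $\Mt$, which gives (b).

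It remains to identify the fibres of $f$. By Proposition \ref{prop:chamber}(ii), for every $\mu\in\JJ(\Mt)$ the natural map $\JJ^{-1}(\mu)/\GG^\Lambda_\mu\to f^{-1}(\chi(\mu))$ is a continuous bijection. To see that it is open at the class of $x$, translate $x$ and $\mu$ by $\Gt$ into the position of Proposition \ref{prop:position}. By (\ref{eq:MGS}) and (\ref{eq:flocal}), a point $[e,\rho,v]$ near $x$ satisfies $f=\lambda$ if and only if it satisfies $\JJ=\mu$. So each neighbourhood of $x$ in $\JJ^{-1}(\mu)$ maps onto a neighbourhood in the fibre of $f$. The bijection is thus a homeomorphism, and Proposition \ref{prop:global} completes the proof.
\end{proof}

Let $\Gamma''$ be the subgroup of $\Gamma$ generated by all the $\Gamma(x)$, $x\in\Mt$; that is, by the loops that lie in a single orbit. It is normal, and $\Gamma'\subset\Gamma''\subset\ker h$. If all isotropy groups of $G$ are connected then $\Gamma''=\Gamma'$, by Proposition \ref{prop:lifts}.

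\begin{theorem}\label{thm:main}
Let a connected Lie group $G$ act properly and symplectically on a connected symplectic manifold $M$, with proper cylinder valued momentum map. Then for every $\mu\in\JJ(\Mt)$ the following hold.
\begin{description}
\item[(i)] The reduced space $\Mt_\mu$ is path connected and simply connected. For any normal Hamiltonian cover $N$, the space $N_\mu$ is path connected and $\pi_1(N_\mu)\to\pi_1(N/\Gt)$ is an isomorphism.
\item[(ii)] The reduced space $M_{[\mu]}$ is path connected, and its natural map to $M/G$ gives an exact sequence
$$1\longrightarrow\pi_1(M_{[\mu]})\longrightarrow\pi_1(M/G)\longrightarrow\HH|_{\fg_\mu}\longrightarrow0.$$
\item[(iii)] The group $\Gamma_\mu$ does not depend on $\mu$. The universal cover of $M_{[\mu]}$ is $\Mt_\mu/(\Gamma''/\Gamma')$, and
$$\pi_1(M_{[\mu]})\simeq\Gamma_\mu/\Gamma''.$$
\end{description}
\end{theorem}

\begin{proof}
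{\bf (i)} The statement about $N$ is Proposition \ref{prop:key} with $\Lambda=\Gamma_N$, in view of (\ref{eq:Nmu}). It remains to see that $X_1=\Mt/\Gt$ is simply connected. It has a basis of 1-connected open sets, and hence a universal cover. The projection $\Mt\to X_1$ lifts to this cover. The lift is constant on the $\Gt$-orbits, since they are connected, and so defines a section. The cover is therefore trivial.

\noindent{\bf (ii)} Take $\Lambda=\Gamma_\mu=\ker h$. Then $\GG^\Lambda_\mu=\GG_\mu$ by Proposition \ref{prop:lifts}. So $M_{[\mu]}$ is path connected and $\pi_1(M_{[\mu]})\simeq\pi_1(X_\Lambda)$, by (\ref{eq:Mmu}) and Proposition \ref{prop:key}. The discrete group $\GG/\GG^\Lambda=\Gamma/\Gamma_\mu$ acts properly on $X_\Lambda$, with quotient $M/G$. It acts freely, because $f\circ\gamma=f+h(\gamma)$. By (\ref{eq:Gammamu}), the exact sequence of this cover is the one stated.

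\noindent{\bf (iii)} The first assertion is (\ref{eq:Gammamu}). The group $\Gamma''/\Gamma'$ acts properly on $X_1$ and is generated by elements with fixed points. By a theorem of Armstrong \cite{Arm}, the quotient of a 1-connected locally compact metric space by such a discrete group is simply connected. So $X_{\Gamma''}$ is 1-connected, and by Proposition \ref{prop:key} so is $\JJ^{-1}(\mu)/\GG_\mu^{\Gamma''}=\Mt_\mu/(\Gamma''/\Gamma')$. By Theorem \ref{thm:branched}(i) and (ii), the group $\Gamma_\mu/\Gamma''$ acts freely and properly on this space, with quotient $M_{[\mu]}$.
\end{proof}

\begin{corollary}\label{cor:compact}
The conclusions of Theorem \ref{thm:main} hold for every symplectic action of a compact connected Lie group on a compact connected symplectic manifold. Under the hypotheses of that theorem, if the isotropy groups are connected, and in particular if the action is free, then $\Mt_\mu\to M_{[\mu]}$ is the universal cover and $\pi_1(M_{[\mu]})\simeq\Gamma_\mu/\Gamma'$.
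\end{corollary}

\begin{remark}
Proposition \ref{prop:global} also shows that $\chi(\JJ(\Mt))$ is a closed convex subset of $\fs_+^*$. This form of the convexity theorem therefore holds for all connected Lie groups acting properly with $\KK$ proper.
\end{remark}

\subsection{Examples}\label{sec:examples}

In Example \ref{eg:branch} we have $\Gamma''=\Gamma_\mu$, in agreement with the simple connectedness of $S^2/\ZZ_n$. So $\Gamma''$ cannot be replaced by $\Gamma'$ in general. In Example \ref{eg:dense} the exact sequence is $1\to1\to\ZZ^3\to\HH\to0$.

\begin{example}
Let $(M_1,\omega_1)$ be McDuff's compact 6-manifold \cite{McD}, which has a semifree non-Hamiltonian circle action with fixed points and infinite cyclic holonomy. By \cite[Example 3]{GSD}, $\pi_1(M_1)\simeq\ZZ^4\rtimes\ZZ$, with $\ker\eta=\ZZ^4$. Let the circle act diagonally on $(M_1\times M_1,\ \omega_1\oplus\sqrt2\,\omega_1)$. The holonomy is now dense in $\RR$, and so is the set of critical values of $\JJ$. The isotropy groups are connected and there is a fixed point, so $\Gamma''=\Gamma'=1$, while $\Gamma_\mu=\ZZ^4\times\ZZ^4$. By Corollary \ref{cor:compact}, every reduced space $M_{[\mu]}$, singular or not, has universal cover $\Mt_\mu$ and fundamental group $\ZZ^8$.
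\end{example}

\begin{example}
Let $G=\RR\ltimes\RR^2$ act on $M=T^*(\RR^2\setminus\{0\})$ by $(t,b)\cdot(u,p)=(e^tu,\ e^{-t}p+b)$. The action is free, proper and Hamiltonian, with momentum map $(u,p)\mapsto(\langle p,u\rangle,-u)$, and $M/G=S^1$ is compact. Each non-empty level set is a line contained in one orbit, so $M_{[\mu]}$ is a point. However $\Mt_\mu\simeq\ZZ$, with one point for each determination of the argument of $u$. Thus both (i) and (ii) of Theorem \ref{thm:main} fail if properness of $\KK$ is replaced by compactness of $M/G$.
\end{example}

\begin{example}
For the left action of $SU(2)$ on $T^*SU(2)$ the momentum map is proper, the orbit space is $\RR^3$, and the generic reduced space is $S^2$. So the injectivity in Theorem \ref{thm:main}(ii) does not extend to $\pi_2$.
\end{example}

\end{document}
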